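# Two cones and a parabola: an elementary proof of the Harvey–Lawson criterion for the strong maximum principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Harvey and Lawson showed that the strong maximum principle for a degenerate elliptic inequality $\mathbf F(D^2u)\ge 0$ is governed by the divergence of $\int_{0^+}dy/f(y)$, where $f$ is a characteristic function of $\mathbf F$. We prove their theorem, in its general non-invariant form, using only calculus and the definition of a viscosity subsolution. For sufficiency, we touch $u$ by two cones and fit a parabola between the contact radii. For necessity, an explicit series gives a $C^\infty$ counterexample.

## 1. The theorem

Let $F$ be a set of real symmetric $n\times n$ matrices such that

$$
0\in F,\qquad\text{and}\qquad A\in F,\ A'\ge A\ \Longrightarrow\ A'\in F. \tag{P}
$$

For an operator $\mathbf F$ one takes $F=\{\mathbf F\ge0\}$.

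An upper semicontinuous function $u:\Omega\to[-\infty,\infty)$ on an open set $\Omega\subset\mathbb R^n$ is a *subsolution* if $D^2\varphi(x)\in F$ whenever $\varphi$ is $C^2$ near $x$ and $u-\varphi$ has a finite local maximum at $x$. The *strong maximum principle* (SMP) holds for $F$ if every subsolution on a connected open set that attains its maximum is constant.

For $e\neq0$, let $P_e$ be the orthogonal projection onto $\mathbb Re$, and let $P_{e^\perp}=I-P_e$. For $y\ge0$, the *upper and lower characteristic functions* are

$$
\begin{aligned}
\overline f(y)&=\sup\{\mu:\ yP_{e^\perp}-\mu P_e\in F\ \text{ for some } e\ne0\},\\
\underline f(y)&=\sup\{\mu:\ yP_{e^\perp}-\mu P_e\in F\ \text{ for all } e\ne0\}.
\end{aligned}
$$

By (P), both are nondecreasing with values in $[0,\infty]$. They may jump, vanish on an interval, or be infinite. We use the conventions $1/0=\infty$ and $1/\infty=0$.

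**Theorem.** *Let $F$ satisfy* (P).

**(a)** *If $\displaystyle\int_{0^+}\frac{dy}{\overline f(y)}=\infty$, then the SMP holds for $F$.*

**(b)** *If $\displaystyle\int_{0^+}\frac{dy}{\underline f(y)}<\infty$, then the SMP fails for $F$. More precisely, there is a radial, radially nondecreasing $C^\infty$ subsolution on $\mathbb R^n\setminus\{0\}$ that is negative for $|x|<1$ and zero for $|x|\ge1$.*

*In particular, if $\overline f=\underline f=f$, as in the invariant case, then the SMP holds if and only if $\int_{0^+}dy/f(y)=\infty$.*

This contains the main result of Harvey and Lawson [HL, Theorems A, A′ and 3.6]. They assume in addition that $F$ is closed and *borderline*, meaning that $0$ is its only negative semidefinite element.

They state the SMP for upper semicontinuous functions on the closure of a bounded domain $\Omega$. That formulation follows at once. In (a), a function equal to its maximum throughout $\Omega$ also equals it on $\partial\Omega$, by upper semicontinuity. In (b), restrict the example to a closed ball of radius $1/2$ centred on the unit sphere.

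## 2. Previous proofs, and what is new

The only proof of the full criterion that I know is the original one [HL, §§4–7 and Appendix A].

- For (a), it enlarges $F$ to an $O(n)$-invariant set and shows that the spherical maximum of $u$ satisfies a one-variable viscosity inequality. It then regularizes by sup-convolution, removes the singular part of the second derivative, and applies two theorems from Federer's *Geometric Measure Theory*.
- For (b), it solves an ODE almost everywhere to obtain a $C^{1,1}$ profile. It verifies the example using the almost-everywhere theorem for quasi-convex functions and a theorem on radial viscosity subsolutions.

The other standard route to the SMP is Hopf's barrier method [H], carried over to viscosity solutions in [BD] and [BB], among others. In the present setting, the result of Barles and Busca covers $\overline f(y)=O(y)$; see [HL, Remark 8.10].

For equations with a gradient term $\phi(|Du|)$, Julin [J] proved a Harnack inequality that quantifies the SMP under Osgood's condition $\int_{0^+}dt/\phi(t)=\infty$. Lundström, Olofsson and Toivanen [LOT] gave a simple proof of the SMP for such equations, with a barrier built from the ODE $g'=C\phi(g)$. Their $\phi$ is continuous and strictly increasing, with $\phi(t)\ge t$. A characteristic function need have none of these properties. The natural adaptation of their method would regularize $\overline f$ while preserving divergence, solve the ODE, show that the barrier can be made arbitrarily flat, and then run a comparison argument.

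**What is new** is the proof. It uses no symmetrization, regularization, differential equation, measure theory, or theorem about viscosity solutions. Both halves rest on one observation: the radial distance needed for the slope to drop from $2y$ to $y$ is about $y/f(y)$. Part (a) proves this lower bound with a single parabola, and part (b) realizes it with a single cutoff function. As by-products, the counterexample is $C^\infty$ rather than $C^{1,1}$, and $F$ need not be closed.

Estimating how contact points move as a test function varies is the idea of the Alexandrov–Bakelman–Pucci method; compare Savin's sliding paraboloids [S]. Cones as test functions are familiar from [CEG].

## 3. Two facts from calculus

First, if $\psi$ is $C^2$ and $x\neq0$, then

$$
D^2\big[\psi(|x|)\big]=\frac{\psi'(|x|)}{|x|}\,P_{x^\perp}+\psi''(|x|)\,P_x. \tag{1}
$$

Second, if $f:(0,\infty)\to[0,\infty]$ is nondecreasing and $c>0$, then

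$$
\int_{0^+}\frac{dy}{f(y)}<\infty\quad\Longleftrightarrow\quad\sum_{k\ge1}\frac{2^{-k}}{f(c\,2^{-k})}<\infty. \tag{2}
$$

This is Cauchy's condensation test: sum the inequalities $y/f(2y)\le\int_y^{2y}ds/f(s)\le y/f(y)$ over $y=c\,2^{-k}$.

## 4. Proof of (a)

Let $u$ be a nonconstant subsolution on a connected open set $\Omega$ that attains its maximum, which we may take to be $0$. We show that $\int_{0^+}dy/\overline f(y)<\infty$.

The set $\{u=0\}$ is a nonempty, proper, relatively closed subset of $\Omega$, so it is not open. Hence it contains a point $z$ with points of $\{u<0\}$ arbitrarily near it. Taking one of these as the origin, we may assume

$$
u(0)<0=u(z),\qquad |z|<R,\qquad B:=\{|x|\le R\}\subset\Omega .
$$

**Step 1: touch by cones.** Choose $p_0>0$ with $u(0)<-p_0|z|$, and put $p_k=2^{-k}p_0$. Let $x_k$ maximize the upper semicontinuous function $u(x)-p_k|x|$ on $B$, and put $t_k=|x_k|$.

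This function is larger at $z$ than at the origin or at any point with $|x|>|z|$. So $u(x_k)$ is finite and $0<t_k\le|z|$. The maximality of $x_{k+1}$ and of $x_k$ gives

$$
p_{k+1}(t_{k+1}-t_k)\ \le\ u(x_{k+1})-u(x_k)\ \le\ p_k(t_{k+1}-t_k).
$$

Since $p_{k+1}<p_k$, it follows that

$$
0<t_0\le t_1\le t_2\le\dots\le|z| .
$$

**Step 2: fit a parabola between two cones.** We claim that

$$
t_{k+1}-t_k\ \ge\ \frac{p_k-p_{k+1}}{\overline f(p_k/t_0)}. \tag{3}
$$

It suffices to show that $\mu\le\overline f(p_k/t_0)$ for every $\mu>0$ with $\mu\,(t_{k+1}-t_k)<p_k-p_{k+1}$. (If $t_{k+1}=t_k$, this gives $\overline f(p_k/t_0)=\infty$, and (3) still holds.)

For such a $\mu$, an affine function of slope $-\mu$ varies by less than $p_k-p_{k+1}$ on $[t_k,t_{k+1}]$. So there is a quadratic polynomial $Q$ with

$$
Q''=-\mu,\qquad p_{k+1}<Q'<p_k\quad\text{on } J,
$$

where $J\subset(0,R)$ is an open interval containing $[t_k,t_{k+1}]$. For $|x|\in J$, the maximality of $x_k$ and $x_{k+1}$ and the bounds on $Q'$ give

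$$
\begin{aligned}
u(x)-u(x_k)&\le p_k\,(|x|-t_k)\le Q(|x|)-Q(t_k)&&\text{if }|x|\le t_k,\\
u(x)-u(x_{k+1})&\le p_{k+1}(|x|-t_{k+1})\le Q(|x|)-Q(t_{k+1})&&\text{if }|x|\ge t_{k+1}.
\end{aligned}
$$

Let $\xi$ maximize $u(x)-Q(|x|)$ on the compact shell $\{t_k\le|x|\le t_{k+1}\}$, which contains $x_k$ and $x_{k+1}$. By the last two inequalities, $\xi$ also maximizes this function on the open set $\{|x|\in J\}$. Since $u$ is a subsolution, (1) gives

$$
\frac{Q'(|\xi|)}{|\xi|}\,P_{\xi^\perp}-\mu P_\xi\in F .
$$

As $0<Q'(|\xi|)/|\xi|\le p_k/t_0$, we obtain $\mu\le\overline f(p_k/t_0)$. This proves (3).

**Step 3: sum.** The left side of (3) telescopes, so

$$
\frac{p_0}{2}\sum_{k\ge0}\frac{2^{-k}}{\overline f(2^{-k}p_0/t_0)}\ \le\ |z| .
$$

By (2), $\int_{0^+}dy/\overline f(y)<\infty$. ∎

## 5. Proof of (b)

For $k\ge1$ put

$$
y_k=2^{-k},\qquad w_k=\frac{2y_k}{\underline f(y_k)}+\frac1{k^2},\qquad r_k=1-\sum_{j\ge k}w_j .
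$$

The series converges by (2). We have $r_1<0$ and $r_k\uparrow1$, so the intervals $[r_k,r_{k+1}]$, of lengths $w_k$, cover $(0,1)$. Since $2y_k/w_k<\underline f(y_k)$, the definition of $\underline f$ and (P) give

$$
y_kP_{e^\perp}-\frac{2y_k}{w_k}\,P_e\in F\qquad\text{for all }e\neq0. \tag{4}
$$

Fix a smooth $\chi:\mathbb R\to[0,1]$ with $\chi=1$ on $(-\infty,0]$, $\chi=0$ on $[1,\infty)$, and $|\chi'|\le2$. Define

$$
v(t)=\sum_{k\ge1}y_k\,\chi\Big(\frac{t-r_k}{w_k}\Big),\qquad u(x)=\int_1^{|x|}v(t)\,dt .
$$

Since $w_k\ge k^{-2}$, the $m$-th derivative of the $k$-th term is bounded by $2^{-k}k^{2m}\sup|\chi^{(m)}|$. These bounds are summable in $k$. Hence $v$ is smooth on $\mathbb R$, and $u$ is smooth on $\mathbb R^n\setminus\{0\}$.

For $t\ge1$ every term vanishes. So for $|x|\ge1$ we have $u(x)=0$ and $D^2u(x)=0\in F$.

For $t\in[r_k,r_{k+1}]$, the terms of index $j<k$ vanish, and those of index $j>k$ sum to $y_k$. Therefore

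$$
v(t)=y_k+y_k\,\chi\Big(\frac{t-r_k}{w_k}\Big)\ge y_k,\qquad v'(t)\ge-\frac{2y_k}{w_k}.
$$

Thus $u(x)<0$ for $0<|x|<1$. For such $x$, choose $k$ with $|x|\in[r_k,r_{k+1}]$. By (1),

$$
D^2u(x)=\frac{v(|x|)}{|x|}\,P_{x^\perp}+v'(|x|)\,P_x\ \ge\ y_kP_{x^\perp}-\frac{2y_k}{w_k}\,P_x ,
$$

so $D^2u(x)\in F$ by (4) and (P).

Finally, at a local maximum of $u-\varphi$ we have $D^2\varphi\ge D^2u$, so $D^2\varphi\in F$. Thus $u$ is a subsolution with all the stated properties. It violates the SMP on any ball of radius $1/2$ centred on the unit sphere. ∎

## 6. Remarks

**Hopf's boundary lemma follows from the same argument.** Assume $\int_{0^+}dy/\overline f(y)=\infty$. Let $u\le0$ be upper semicontinuous on $B=\{|x|\le R\}$ and a subsolution in its interior. Suppose that $u(0)<0$ and that $u(z)=0$ for some $z\in\partial B$. Then, for some $p>0$,

$$
u(x)\le-p\,(R-|x|)\qquad\text{on }B .
$$

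Indeed, Step 1 applies unchanged, and Step 2 needs only $t_{k+1}<R$. If $t_k<R$ for all $k$, Step 3 contradicts the divergence of the integral. So $t_k=R$ for some $k$, and then $u(x)-p_k|x|\le u(x_k)-p_kR\le-p_kR$ on $B$.

**Scope.** As in [HL], the theorem makes no assertion when the integral converges for $\overline f$ and diverges for $\underline f$. The example in §5 is a subsolution, which is what the theorem requires. Harvey and Lawson remark that, for invariant $F$, their $C^{1,1}$ example is also a solution [HL, Remark 7.4]. I do not claim this for the smooth example.
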